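\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Near-Exact Distance Oracles for Dense Graphs:\\ A Short Proof via Evenly Spaced Cut Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bil\`o, Chechik, Choudhary, Cohen, Friedrich, and Schirneck showed that every undirected graph
with edge weights at most $W$ has a distance oracle with stretch $(1{+}\eps,2W)$,
subquadratic space, and sublinear query time.
We give a short, self-contained, and deterministic proof of their theorem with all of its bounds.
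The stretch follows from cutting a shortest path into nearly equal pieces
and observing that the oracle pays a detour on at most one of them.
The same argument yields the refinement of Kadria and Roditty for unweighted graphs,
and it lowers the query time in the hierarchy of $(2k{-}1{+}\eps,4kW)$-stretch oracles of Bil\`o et al.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The distance matrix of a large network is often too big to keep in memory.
A \emph{distance oracle} replaces it with a smaller data structure that gives approximate answers.
The oracle has \emph{stretch} $(\alpha,\beta)$ if its answer $\widehat{d}(s,t)$ to every query $(s,t)$
lies between the true distance $d(s,t)$ and $\alpha\, d(s,t)+\beta$.

Thorup and Zwick~\cite{TZ05} achieved stretch $(2k{-}1,0)$ in space $O(kn^{1+1/k})$.
They also showed that a purely multiplicative stretch below $3$ needs $\Omega(n^2)$ bits on dense graphs.
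Bil\`o, Chechik, Choudhary, Cohen, Friedrich, and Schirneck~\cite{BCC23} proved that
a small additive term and a longer query time allow the multiplicative stretch to approach $1$.
The purpose of this paper is a simpler proof of that result, which is their main theorem.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Consider an undirected $n$-vertex graph with edge weights at most $W$,
an integer $2\le K\le n$ with $K=O(\sqrt n)$, and a real $\eps>0$.
In APSP time, one can deterministically build a distance oracle
of stretch $(1{+}\eps,2W)$ and size $O(\frac{n^2}{K}\log n)$.
It answers a query in time $O(K^{\lceil 1/\eps\rceil})$
and reports a corresponding path in $O(1)$ further time per edge.
\end{restatable}

This is \cite[Theorem~1]{BCC23} without the randomization and without the assumption $K=\omega(\log n)$.
The oracle is a trimmed version of theirs. Our contribution is the analysis,
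which relies on no result about oracles, spanners, or hopsets.
On unweighted graphs, it also gives the sharper stretch found by Kadria and Roditty~\cite{KR25}.

\begin{corollary}
\label{cor:unweighted}
On unweighted graphs, the oracle of Theorem~\ref{thm:main} satisfies
$\widehat d(s,t)\le d(s,t)+2\lceil d(s,t)/(2\ell)\rceil$, where $\ell=\lceil 1/\eps\rceil$.
\end{corollary}

Bil\`o et al.\ further trade stretch for space by running Chechik's oracle~\cite{Chechik15}
on a subset of the vertices. Our argument covers this extension too.

\begin{restatable}{theorem}{hierarchythm}
\label{thm:hierarchy}
Consider an undirected $n$-vertex graph with edge weights at most $W$,
integers $k\ge1$ and $2\le K\le n$ with $K=O(n^{1/(2k+1)})$, and a real $\eps>0$.
Put $h=\lceil 4k/\eps\rceil$.
The graph has a distance oracle of stretch $(2k{-}1{+}\eps,4kW)$ and
size $O((\frac nK\log n)^{1+1/k})$ that answers a query in time $O(hK^{h+1})$.
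Building it takes APSP time plus one construction of Chechik's oracle on $O(\frac nK\log n)$ vertices.
\end{restatable}

The query time in \cite[Theorem~3]{BCC23} is $O(K^{2h})$. Ours is never worse, since $h\le K^{h-1}$.

\paragraph{Related Work.}
Oracles with stretch below $2$ were first obtained for sparse graphs,
by Porat and Roditty~\cite{PR13}, Agarwal and Godfrey~\cite{AG13}, and Agarwal~\cite{Agarwal14}.
The last two works already explore iterated vicinities at query time, but they store the whole graph.
Bil\`o et al.~\cite{BCC23} search only in lists of nearest vertices and can therefore handle dense graphs.
Their later paper~\cite{BCC24} presents the same construction for weights in $[0,W]$ and all $K\le\sqrt n$,
and it derandomizes the oracle, so these extensions are not new here.
The refinement of Kadria and Roditty~\cite{KR25} is stated for unweighted graphs only.
For such graphs, they also have a trade-off that is better than the case $k=1$ of Theorem~\ref{thm:hierarchy}.

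Our tools are classical.
Cutting a shortest path into segments and inspecting the first unsuccessful one from either end
is how Elkin and Peleg~\cite{EP04} and Thorup and Zwick~\cite{TZ06} analyze near-additive spanners and emulators.
Huang and Pettie~\cite{HP19} and Elkin, Gitlitz, and Neiman~\cite{EGN22} use this method in weighted graphs.
We observe that a single level of it, with the cuts at fixed positions, suffices for Theorem~\ref{thm:main}.
Greedy hitting sets go back to Johnson~\cite{Johnson74} and Lov\'asz~\cite{Lovasz75},
and Cowen~\cite{Cowen01}, among others, applied them to lists of nearest vertices.

\section{Overview}
\label{sec:overview}

As in~\cite{BCC23}, every vertex $x$ stores the list $K[x]$ of its $K$ nearest vertices.
A few vertices, the \emph{pivots}, store all of their distances, and every list contains a pivot.
A query $(s,t)$ moves from list to list for $\ell=\lceil1/\eps\rceil$ steps, starting once at $s$ and once at $t$.
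One has to show that the two searches either meet on a shortest path $P$ or find a pivot close to $P$.

The proof in~\cite{BCC23} sorts the vertices into two classes,
according to whether a ball around the vertex, with a radius depending on the query, fits into its list.
If all balls along $P$ fit, it grows one greedy sequence from each end,
bounds their progress from below, and shows that one sequence can be redirected into the other.
If some ball does not fit, it picks an extremal such vertex and builds a third sequence leading to it.
A probabilistic argument then places a pivot in that ball.

We instead fix one sequence in advance, by cutting $P$ into $2\ell$ nearly equal pieces without looking at the lists.
Both searches try to follow the cut points to the middle one.
Their progress is built into the cuts, and they aim at the same vertex, so neither progress nor meeting needs an argument.
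The only possible failure is that the next cut point $y$ is missing from the list of the current one, $x$.
But then the pivot in that list is at least as close to $x$ as $y$ is,
and the detour through it costs at most twice the length of one piece.
No balls or vertex classes are needed.

\section{Preliminaries}
\label{sec:prelims}

The graph $G=(V,E)$ is undirected, has $n$ vertices, and has edge weights in $[0,W]$.
We set $d(u,v)=\infty$ if $u$ and $v$ are disconnected.
Space is counted in machine words, and a distance occupies $O(1)$ words.
\emph{APSP time} is the time needed to compute the distance matrix together with
a shortest-path tree $T_v$ rooted at each vertex $v$. It is $\Omega(n^2)$.
As in~\cite{BCC23}, a reported path is a concatenation of shortest paths and may repeat vertices.

\section{The Near-Exact Oracle}
\label{sec:oracle}

We describe the data structure and the query, bound the stretch, and finally recover the paths.

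\mainthm*

\paragraph{Preprocessing and space.}
For each $v\in V$, order all $n$ vertices by their distance from $v$.
Break ties by depth in $T_v$ and otherwise arbitrarily.
Let $K[v]$ consist of the first $K$ vertices.
After APSP, linear-time selection finds all these lists in time $O(n^2)$.

The set $B$ of \emph{pivots} is chosen greedily.
While some lists contain no pivot, add to $B$ a vertex that occurs in the largest number of them.
By averaging, it occurs in at least a $K/n$ fraction of them.
So $N_b\le n(1-K/n)^b\le ne^{-bK/n}$ lists remain after $b$ rounds, and $|B|\le 1+\frac nK\ln n$.
Counting the occurrences afresh in each round takes total time $O(n|B|+K\sum_b N_b)=O(n^2)$.

For each vertex $v$, we store the list $K[v]$, giving each entry its distance from $v$
and a pointer to its parent in $T_v$, if it has one.
The parent comes earlier in the order, so it is also in the list.
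We mark the pivots, and for each pivot $p$ we store the distances and parents of all of $T_p$ in an array indexed by $V$.
The space is $O(nK+n|B|)=O(\frac{n^2}{K}\log n)$, because $K=O(\sqrt n)$.

\paragraph{Query algorithm.}
A \emph{route} with $j\ge0$ steps is a sequence $(v_0,\dots,v_j)$ with $v_{i+1}\in K[v_i]$ for all $i<j$.
Its \emph{length} is $\sum_{i<j}d(v_i,v_{i+1})$.
Let $\ell=\lceil1/\eps\rceil$. A query is answered by Algorithm~\ref{alg:query}.

\begin{algorithm}[ht]
\For{$z\in\{s,t\}$}{
  enumerate the routes from $z$ with at most $\ell$ steps\;
  let $A(z)$ be the set of their last vertices, and $\lambda_z(v)$ the least length of one ending in $v$\;
}
for each $v\in A(s)\cap A(t)$, form the candidate $\lambda_s(v)+\lambda_t(v)$\;
for each pivot $p\in A(s)\cup A(t)$, form the candidate $d(s,p)+d(p,t)$\;
\Return the smallest candidate\;
\caption{The estimate $\widehat d(s,t)$ of the oracle in Theorem~\ref{thm:main}.}
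\label{alg:query}
\end{algorithm}

There are $1+K+\dots+K^\ell\le 2K^\ell$ routes to enumerate from each end,
and depth-first search spends constant time on each.
The values $\lambda_s$ and $\lambda_t$ are kept in two preallocated arrays indexed by $V$,
whose touched cells are cleared after the query.
Hence the query time is $O(K^\ell)$.

\paragraph{Stretch.}
Let $d=d(s,t)$. By the triangle inequality, every candidate is at least $d$.
This settles the case $d=\infty$. Otherwise, fix a shortest $s$-$t$-path $P$.

\begin{lemma}
\label{lem:cut}
For each integer $h\ge1$, there are vertices $s=x_0,x_1,\dots,x_h=t$, in this order on $P$ and not necessarily distinct,
with $d(x_i,x_{i+1})\le d/h+W$ for all $i<h$.
\end{lemma}

\begin{proof}
For $i\ge1$, let $x_i$ be the last vertex of $P$ with $d(s,x_i)\le id/h$.
No edge is heavier than $W$, so $d(s,x_i)\ge id/h-W$ for all $i\ge 0$.
Subtract this from $d(s,x_{i+1})\le (i+1)d/h$.
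\end{proof}

\begin{lemma}
\label{lem:stretch}
Some candidate is at most $(1+\eps)d+2W$.
\end{lemma}

\begin{proof}
Take the cut points of Lemma~\ref{lem:cut} with $h=2\ell$.
If $(x_0,x_1,\dots,x_\ell)$ and $(x_{2\ell},x_{2\ell-1},\dots,x_\ell)$ are both routes,
then $v=x_\ell$ gives the candidate $d$.

Otherwise, take one of the two that is not a route, and let $(x,y)$ be its first step with $y\notin K[x]$.
The list $K[x]$ contains a pivot $p$.
Following the sequence up to $x$ and then stepping to $p$ instead of $y$ is a route with at most $\ell$ steps,
so $p$ gives a candidate.
Since $K[x]$ contains $p$ but not $y$, we have $d(x,p)\le d(x,y)$. As $x$ lies on $P$,
\begin{equation}
\label{eq:detour}
  d(s,p)+d(p,t)\;\le\; d+2\,d(x,p)\;\le\; d+2\,d(x,y).
\end{equation}
By Lemma~\ref{lem:cut}, this is at most $d+d/\ell+2W\le(1+\eps)d+2W$.
\end{proof}

In an unweighted graph, $d(s,x_i)=\lfloor id/(2\ell)\rfloor$.
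Thus $d(x,y)\le\lceil d/(2\ell)\rceil$ in~\eqref{eq:detour}, which proves Corollary~\ref{cor:unweighted}.

\paragraph{Reporting paths.}
If the smallest candidate is $\lambda_s(v)+\lambda_t(v)$, we repeat the enumeration to find two routes that attain it.
For either kind of candidate, a finite answer is now a known sum of at most $2\ell$ stored distances.
Each of them is the length of a path to the root in a stored tree, and the parent pointers trace that path.
Concatenating these paths, reversed where necessary, gives an $s$-$t$-path of length $\widehat d(s,t)$.
This takes time $O(K^\ell)$ plus $O(1)$ per edge, and completes the proof of Theorem~\ref{thm:main}.

\section{The Hierarchy of Oracles}
\label{sec:hierarchy}

Following~\cite{BCC23}, we now save space by replacing the trees of the pivots with an oracle for the distances between pivots.

\hierarchythm*

The inner oracle is the one used in~\cite{BCC23}. It plays no role in Theorem~\ref{thm:main}.

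\begin{theorem}[Chechik~\cite{Chechik15}]
\label{thm:chechik}
For each integer $k\ge1$, every undirected graph with $N$ vertices and non-negative edge weights
has a distance oracle of stretch $(2k{-}1,0)$, size $O(N^{1+1/k})$, and query time $O(1)$.
\end{theorem}

\paragraph{Preprocessing and space.}
Keep the lists and the pivots of Section~\ref{sec:oracle}, but discard the full trees.
Apply Theorem~\ref{thm:chechik} to the graph on $B$ that joins $p$ and $q$ by an edge of weight $d(p,q)$ whenever this is finite.
Write $\widehat D(p,q)$ for its answers.
The space is $O(nK+|B|^{1+1/k})$, and the assumption on $K$ gives $nK=O((n/K)^{1+1/k})$.

\paragraph{Query algorithm.}
Enumerate all pairs of a route from $s$ and a route from $t$ that have at most $h+1$ steps together.
For such a pair, let $L$ be the sum of the two lengths, and let $p$ and $q$ be the last vertices.
If $p=q$, then $L$ is a candidate.
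If $p$ and $q$ are pivots, then $L+\widehat D(p,q)$ is a candidate.
Return the smallest candidate.
There are $\sum_{c=0}^{h+1}(c+1)K^c=O(hK^{h+1})$ pairs, and two nested depth-first searches spend constant time on each.

\paragraph{Stretch.}
Again no candidate is below $d=d(s,t)$, and we may assume $d<\infty$.

\begin{lemma}
Some candidate is at most $(2k{-}1{+}\eps)d+4kW$.
\end{lemma}

\begin{proof}
Take $x_0,\dots,x_h$ from Lemma~\ref{lem:cut} and put $r=d/h+W$.
Let $i$ be largest such that $(x_0,\dots,x_i)$ is a route,
and let $j$ be smallest such that $(x_h,\dots,x_j)$ is a route.
If $i\ge j$, then $(x_h,\dots,x_i)$ is also a route, and together with $(x_0,\dots,x_i)$ it gives the candidate $d$.

If $i<j$, then $x_{i+1}\notin K[x_i]$ and $x_{j-1}\notin K[x_j]$.
So one more step of length at most $r$ extends each route to a pivot, say $p\in K[x_i]$ and $q\in K[x_j]$.
The extended routes have $(i+1)+(h-j+1)\le h+1$ steps together, and $d(p,q)\le d(x_i,x_j)+2r$.
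They give a candidate of value at most
\[
  d(s,x_i)+d(x_j,t)+2r+(2k{-}1)\bigl(d(x_i,x_j)+2r\bigr)\;\le\;(2k{-}1)d+4kr.
\]
Finally, $4kr\le\eps d+4kW$ by the choice of $h$.
\end{proof}

\section{Open Problems}
\label{sec:open}

The proof ties each cost in Theorem~\ref{thm:main} to a single step, which suggests two questions.
\begin{itemize}
\item The factor $\log n$ in the space comes only from requiring a pivot in every list.
Can it be removed without increasing the stretch or the worst-case query time?
\item A query enumerates $\Theta(K^\ell)$ routes, although at most two of them certify the answer.
Can the exponent $\ell$ be lowered at the same space and stretch?
\end{itemize}

\end{document}
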